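\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Internal wave beams generated by an oscillating cylinder in a viscous stratified fluid at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the full nonlinear Boussinesq system for a viscous, diffusive and stably stratified fluid in the plane outside a periodically oscillating body. For data of any size and any period we construct a smooth periodic flow that has finite Dirichlet integral and comes to rest at infinity. No symmetry is assumed. We then determine the far field of every such flow, provided that no harmonic of the forcing frequency equals the buoyancy frequency. Up to a remainder $O(|x|^{-1+\epsilon})$ of finite energy, the flow is a finite sum of Thomas--Stevenson beams of width $|x|^{1/3}$ and size $|x|^{-2/3}$. They form one St Andrew's cross for each harmonic below the buoyancy frequency and one horizontal layer for the time average. Their amplitudes are given by conserved flux integrals.
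\end{abstract}

\section{Introduction}

Let $D\subset\R^2$ be the exterior of the cross-section of a cylinder, with smooth connected boundary $\partial D$. The cylinder is displaced by a smooth $l$-periodic vector $X(t)$, so that the fluid occupies $D(t)=D+X(t)$. At rest, the density of the fluid decreases linearly with the height $x_2$. In the Boussinesq approximation the velocity $u$, the pressure $p$ and the scaled buoyancy disturbance $\theta$ obey
\begin{equation}
\begin{split}
\partial_tu+u\cdot\nabla u&=\nu\Delta u-\nabla p+N\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta&=\kappa\Delta\theta-Nu_2,\\
\dv u&=0
\end{split}
\label{B}
\end{equation}
in $D(t)$. The viscosity $\nu$, the diffusivity $\kappa$ and the buoyancy frequency $N$ are positive constants. We write $W=(u,\theta)$ and impose
\begin{equation}
W(x+X(t),t)=W_*(x,t)\quad(x\in\partial D),\qquad
\lim_{|x|\to\infty}\sup_t|W(x,t)|=0,
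\label{BC}
\end{equation}
where $W_*=(u_*,\theta_*)$ is $l$-periodic. The no-slip condition corresponds to $u_*=X'$. We set $\omega=2\pi/l$. Two questions are studied in this paper: whether a periodic solution exists when the data are large, and what it looks like far from the body.

Experiment suggests an answer to the second question. As observed by G\"ortler \cite{Go} and by Mowbray and Rarity \cite{MR}, for $\omega<N$ the motion is concentrated on four beams, the St Andrew's cross, inclined to the horizontal at the angle $\arcsin(\omega/N)$. Thomas and Stevenson \cite{TS} applied a boundary layer approximation to the linearized equations and found a self-similar beam of width $|x|^{1/3}$ and velocity $|x|^{-2/3}$. Within linear theory, its role as a far field was examined by Hurley and Keady \cite{HK} and by Voisin \cite{V}. Bheemarasetty and Llewellyn Smith \cite{BL} have recently studied the linear Green function and its asymptotics in the presence of both viscosity and diffusion. For the steady linear problem see List \cite{Li}.

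At finite amplitude the nonlinearity produces higher harmonics and a mean flow, which in turn act on the primary wave. Tabaei and Akylas \cite{TA} argued by formal asymptotics that the Thomas--Stevenson profile persists for an isolated beam of finite amplitude. The rigorous works on internal waves known to us treat other situations, such as linear wave attractors \cite{CS,DWZ,JW} and weakly nonlinear reflection from a slope \cite{BDS}. We know of no earlier proof that solutions of the nonlinear problem \eqref{B}--\eqref{BC} have the observed far field, even for small data.

The case of a homogeneous fluid shows where the difficulty lies. In the plane a bound on the Dirichlet integral does not control the value of a function at infinity, so the second condition in \eqref{BC} may be lost in the approximation process. For the steady solutions of Leray \cite{Le} this is a long-standing problem. It is settled at small Reynolds number \cite{FS,KR} and under an energy condition \cite{Z}, and is open in general; see \cite{GKR} for the forced problem in the whole plane. Periodic plane flow past a cylinder was constructed by Galdi \cite{G13} for small data and nonzero mean velocity. For a body with zero mean velocity, pointwise decay is known in three dimensions, again for small data \cite{G20,H,ES}. Far fields of large solutions have been obtained when a nonzero stream is present; see Babenko \cite{Ba} and Galdi \cite{Gb} for steady flows and Eiter \cite{E} for periodic ones.

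We show that in a stratified fluid both questions can be answered without smallness, symmetry or a mean stream. Theorem \ref{main1} gives a solution for all smooth data with zero flux and for every period. Theorem \ref{main2} shows that every periodic solution with finite Dirichlet integral is asymptotic to a finite sum of Thomas--Stevenson beams. That theorem uses the equations only outside a large disc, and so applies to any wave maker. It requires $N\notin\omega\mathbb Z$. Our constants are not uniform as $N\to0$, and nothing is claimed about the homogeneous fluid.

Both proofs begin by cutting off the solution to obtain a problem in the whole plane. The low frequencies of each temporal Fourier mode are then controlled in two ways: by the Dirichlet integral, and by the equation away from the finitely many directions that satisfy the dispersion relation. Combining the two gives an $L^{12}$-estimate with a small factor in front of the nonlinear term (Lemma \ref{low}), and this preserves the condition at infinity. For the far field we prove that the fundamental solution lies in weak-$L^2$. This is exactly the integrability needed to treat the nonlinearity as a perturbation by using the smallness of the Dirichlet integral near infinity. We solve the perturbed linear equation in a better space and identify the result with the given flow. This use of the Dirichlet integral follows Galdi's treatment of steady flow past a body \cite[Chapters X and XII]{Gb}. For cut-off, reconstruction and identification in the periodic setting see Hishida \cite{H}.

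Section 2 introduces the beams and states the theorems. Existence is proved in section 3. Section 4 contains the estimates of the fundamental solution and the proof of the expansion.

\section{Results}

\noindent{\bf 2.1. Notation}
\medskip

We write $B_\rho=\{|x|<\rho\}$, $\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\T=\R/l\mathbb Z$. The spatial $L^q$-norm is $\|\cdot\|_q$, and $L^{2,\infty}$ is weak-$L^2$. The dot product of complex vectors is bilinear. A periodic function is expanded as $f=\sum_kf_k(x)e^{ik\omega t}$. We call the mode $k$ \emph{low} if $|k|\omega\le N$ and \emph{high} otherwise, and we denote by $f^\sharp$ the sum of the high modes. There are finitely many low modes.

The spatial Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. We fix an even function $\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. The multiplier with symbol $\varphi(|\xi|/\delta)$ is denoted by $S_\delta$.

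Fields with three components are written as $W=(u,\theta)$, $V=(v,\Theta)$ or $Z=(z,\vartheta)$, the first entry being the velocity. We set
\[
\Lambda=\operatorname{diag}(\nu,\nu,\kappa),\qquad \J V=(-\Theta e_2,v_2),\qquad
L_\varepsilon=\partial_t+\varepsilon-\Lambda\Delta+N\J
\]
for $0\le\varepsilon\le1$. Note that $\J$ is skew-symmetric. System \eqref{B} is the case $\varepsilon=0$ of
\begin{equation}
L_\varepsilon W+u\cdot\nabla W+(\nabla p,0)=0,\qquad\dv u=0.
\label{damped}
\end{equation}
Constants $C$ and $c$ never depend on $\varepsilon$ or $k$.
\medskip

\noindent{\bf 2.2. The linear system and the beams}
\medskip

Let $V$ be a tempered solution of
\begin{equation}
L_\varepsilon V+(\nabla P,0)=H,\qquad\dv v=0\qquad\mbox{in }\R^2\times\T.
\label{lin}
\end{equation}
Let $E(\xi)$ be the $3\times2$ matrix with columns $(\xi^\perp/|\xi|,0)$ and $(0,0,1)$, and write $\sigma=k\omega$. Eliminating the pressure gives $\widehat V_k=M_k\widehat H_k$ on $\R^2\setminus\{0\}$, where
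\begin{equation}
M_k=EB_k^{-1}E^\top,\qquad
B_k=\begin{pmatrix}\varepsilon+i\sigma+\nu|\xi|^2&-N\xi_1/|\xi|\\ N\xi_1/|\xi|&\varepsilon+i\sigma+\kappa|\xi|^2\end{pmatrix}.
\label{symbol}
\end{equation}
The matrix $M_k$ is even in $\xi$. It satisfies
\begin{equation}
|M_k(\xi)|=|B_k(\xi)^{-1}|\le\frac{C}{|\xi|^2+d_k(\xi)},\qquad
d_k(\xi):=\Big||\sigma|-N\frac{|\xi_1|}{|\xi|}\Big|.
\label{res}
\end{equation}
Indeed, for $w\in\mathbb C^2$ the real part of $B_kw\cdot\overline w$ yields $(\varepsilon+|\xi|^2)|w|\le C|B_kw|$. Hence the Hermitian part of $B_k$, and therefore also its skew-Hermitian part, maps $w$ to a vector of length at most $C|B_kw|$. The smallest singular value of the latter part is $d_k$, and \eqref{res} follows. For high modes we have $d_k\ge c|k|$.

For $|k|\omega<N$ define the unit vectors
\[
n_k^\pm=\Big(-\frac\sigma N,\ \pm\sqrt{1-\frac{\sigma^2}{N^2}}\Big),\qquad\tau_k^\pm=(n_k^\pm)^\perp
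\]
and the numbers
\[
\mu_k=\frac{\nu+\kappa}2,\quad\gamma_k=1\quad(k\ne0);\qquad
\mu_0=\sqrt{\nu\kappa},\quad\gamma_0=(\kappa/\nu)^{1/4}.
\]
The indices $k$ and $\pm$ are dropped when they are fixed; then $n_j$ and $\tau_j$ denote components. Observe that $\tau_1\ne0$. With $s=x\cdot\tau$ and $y=x\cdot n$, the polarization and the profile of the beam are
\begin{equation}
\begin{split}
h_k^\pm&=\frac1{\sqrt2}\big(\gamma\tau,-i/\gamma\big)\in\mathbb C^3,\\
\Phi_k^\pm(x)&=\frac1{2\pi N|\tau_1|}\int_0^\infty\alpha
\exp\Big(-\frac{\mu|s|}{N|\tau_1|}\alpha^3+i\,\operatorname{sgn}(\tau_1s)\,\alpha y\Big)d\alpha.
\end{split}
\label{beam}
\end{equation}
This is the Thomas--Stevenson profile. It extends continuously to $s=0$, $y\ne0$. Scaling and two integrations by parts give
\begin{equation}
|\Phi_k^\pm(x)|\le C\big(|y|+|s|^{1/3}\big)^{-2}.
\label{beam-est}
\end{equation}
Moreover, $|\Phi_k^\pm|\ge c|s|^{-2/3}$ in a region $|y|\le c|s|^{1/3}$. For $k\neq0$ the two lines $\R\tau_k^\pm$ form a cross. For $k=0$ both are the horizontal axis.
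\medskip

\noindent{\bf 2.3. Main results}
\medskip

\begin{theorem}
Let $\nu,\kappa,N,l>0$. Let $X\in C^\infty(\T)$ and $W_*\in C^\infty(\partial D\times\T)$, and assume that the flux of $u_*(t)$ through $\partial D$ is zero for every $t$. Then \eqref{B}--\eqref{BC} has an $l$-periodic solution which is smooth up to the boundary and satisfies
\[
\int_0^l\int_{D(t)}|\nabla W|^2\,dx\,dt<\infty.
\]
\label{main1}
\end{theorem}

\begin{theorem}
Assume that $N\notin\omega\mathbb Z$. Let $(W,p)$ be any smooth $l$-periodic solution of \eqref{B} in $\{|x|>R\}$, $R>0$, such that
\begin{equation}
\int_0^l\int_{|x|>R}|\nabla W|^2\,dx\,dt<\infty,\qquad
\lim_{|x|\to\infty}\sup_t|W(x,t)|=0,
\label{class}
\end{equation}
and such that $u(t)$ has zero flux through the circles $|x|=\rho>R$. Then
\begin{equation}
W(x,t)=\sum_{|k|\omega<N}\ \sum_\pm A_k^\pm\,\Phi_k^\pm(x)\,h_k^\pm\,e^{ik\omega t}+\mathcal R(x,t),
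\label{expansion}
\end{equation}
where $\sup_t|\mathcal R(x,t)|$ is square integrable near infinity and is $O(|x|^{-1+\epsilon})$ for every $\epsilon>0$. With $e=x/|x|$ and any $\rho>R$, the amplitudes are
\begin{equation}
\begin{split}
A_k^\pm=\int_{|x|=\rho}\Big\{&\overline h\cdot\big[(u\cdot e)W-\Lambda(e\cdot\nabla)W+(pe,0)\big]_k\\
&+\frac{iNn_2}{\sqrt2\,\gamma}\,(x\cdot n)(u_k\cdot e)\Big\}\,dS.
\end{split}
\label{amp}
\end{equation}
\label{main2}
\end{theorem}

Theorem \ref{main2} applies in particular to the solutions of Theorem \ref{main1}.

\begin{corollary}
Under the assumptions of Theorem \ref{main2}, $W=O(|x|^{-2/3})$ uniformly in $t$. In any closed sector that contains none of the directions $\pm\tau_k^\pm$ we have $W=O(|x|^{-1+\epsilon})$. If some amplitude is nonzero, then the rate $|x|^{-2/3}$ is attained, and the mean energy in $R+1<|x|<\rho$ is comparable to $\log\rho$ as $\rho\to\infty$. If all amplitudes vanish, this energy stays bounded.
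\end{corollary}

\begin{proof}
Take temporal Fourier coefficients in \eqref{expansion} and use the upper and lower bounds for $\Phi_k^\pm$. The two beams of one mode cannot cancel: for $k\ne0$ their axes differ, and for $k=0$ the vectors $h_0^\pm$ are linearly independent.
\end{proof}

\begin{remark}
(i) However large the data are, the nonlinearity enters the leading term only through the finitely many numbers $A_k^\pm$. There are solutions for which all of them are nonzero, see Remark \ref{sharp}. We do not compute them for a given body, and we do not assert uniqueness.

(ii) If $N=k\omega$ for some $k$, the corresponding cross collapses onto the vertical axis and \eqref{beam} is not defined. This case is covered by Theorem \ref{main1}, but its far field is left open.
\end{remark}

\section{Proof of Theorem \ref{main1}}

\noindent{\bf 3.1. Cut-off and low frequencies}
\medskip

The two tools of this subsection are used in both proofs. Let $(W,p)$ be a smooth periodic solution of \eqref{damped} in $\{|x|>R\}$ with zero flux, so that $u=\nabla^\perp\psi$ there. Put $\Omega=\{R+1<|x|<R+4\}$, and normalize $\psi(t)$ and $p(t)$ to have mean zero over $\Omega$. Fix a smooth function $\chi$ with $\chi=0$ in $B_{R+2}$ and $\chi=1$ outside $B_{R+3}$, and set
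\begin{equation}
V=\chi W+Y,\qquad Y=(\psi\nabla^\perp\chi,0),\qquad P=\chi p.
\label{cut}
\end{equation}
Then $(V,P)$ solves \eqref{lin} with $H=G-v\cdot\nabla V$, where
\begin{equation}
G=L_\varepsilon Y-\Lambda(2\nabla\chi\cdot\nabla W+W\Delta\chi)+(p\nabla\chi,0)+v\cdot\nabla V-\chi\,u\cdot\nabla W.
\label{G}
\end{equation}
The function $G$ is smooth and supported in $R+2\le|x|\le R+3$.

\begin{lemma}
Let $k$ be a low mode; the case $|k|\omega=N$ is allowed. Let $f$ be either in $L^2(\R^2)$, or continuous and vanishing at infinity. If $\nabla f\in L^2(\R^2)$, then for $0<\delta\le1/2$
\begin{equation}
\|S_\delta f\|_{12}\le C\delta^{1/24}\Big(\|\nabla f\|_2+\|d_k\widehat f\,\|_{L^2(B_1\setminus\{0\})}\Big).
\label{low-est}
\end{equation}
\label{low}
\end{lemma}

\begin{proof}
As a function of the polar angle, $d_k$ has finitely many zeros, each of order at most two. Hence
\[
\int_{B_{2\delta}}\frac{d\xi}{(|\xi|+d_k)^{12/5}}
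\le C\int_0^{2\delta}\int_\R\frac{d\phi}{(\rho+\phi^2)^{12/5}}\,\rho\,d\rho
=C\delta^{1/10}.
\]
Let $g$ be the restriction of $\widehat{S_\delta f}$ to $\R^2\setminus\{0\}$, which is a function. By the H\"older inequality, $\|g\|_{12/11}$ is bounded by the right-hand side of \eqref{low-est}, which we may assume finite. By the Hausdorff--Young inequality, so is $\|\mathcal F^{-1}g\|_{12}$. The difference $S_\delta f-\mathcal F^{-1}g$ is a polynomial. Both terms vanish at infinity, so the polynomial is zero.
\end{proof}

\noindent{\bf 3.2. The damped problem}
\medskip

In the frame of the body, $\partial_t$ is replaced by $\partial_t-X'\cdot\nabla$. Let $b=(b_u,b_\theta)$ be a smooth field with $\dv b_u=0$ and $b=W_*$ on $\partial D$. For $Z=W-b$, equation \eqref{damped} and the boundary condition become
\begin{equation}
\begin{split}
&L_\varepsilon Z+(z+b_u-X')\cdot\nabla Z+z\cdot\nabla b+(\nabla p,0)=f,\\
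&\dv z=0,\qquad Z|_{\partial D}=0.
\end{split}
\label{Z}
\end{equation}
Here $-f$ is the residual of $b$ in \eqref{damped}, and any gradient may be moved from $f$ to the pressure.

We use the classical regularity of plane flows of finite energy in the following form.

\medskip\noindent
(R) \emph{Suppose that $b$ and all its derivatives are bounded on $D\times[0,2l]$, and that $f$ and all its derivatives lie in $L^\infty(0,2l;L^2(D))$. Then a weak solution $Z\in L^\infty(0,2l;L^2)\cap L^2(0,2l;H_0^1)$ of \eqref{Z} is smooth for $t>0$. Each norm $\sup_{l\le t\le2l}\|\partial_t^j\nabla^mZ(t)\|_2$ is bounded in terms of $\|Z(0)\|_2$ and the bounds on $b$ and $f$, uniformly in $\varepsilon\in[0,1]$.}
\medskip

\noindent
This is obtained exactly as for the Navier--Stokes system \cite{La,He}. One estimates $Z,\partial_tZ,\partial_t^2Z,\dots$ successively in the energy norm, with powers of $t$ as weights, by means of $\|Z\|_4^2\le C\|Z\|_2\|\nabla Z\|_2$. Elliptic estimates for the Stokes and Laplace operators then give the spatial derivatives. The terms containing $\varepsilon$, $\J$, $b$ and $X'$ are linear and of lower order, with bounded smooth coefficients.

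Put $m_0=\min\{\nu,\kappa\}$. Since the flux of $u_*$ is zero, Hopf's construction \cite[Section IX.4]{Gb} provides a smooth periodic lift $b$, with support in a fixed bounded set, such that
\[
\big\|\,|b(t)|\,|Z|\,\big\|_2\le\frac{m_0}4\|\nabla Z\|_2\qquad(Z\in H^1_0(D),\ t\in\T).
\]
The corresponding $f$ is bounded and has bounded support, so that $|\int f\cdot Z|\le C\|\nabla Z\|_2$ by the Poincar\'e inequality. We multiply \eqref{Z} by $Z$ and use $\J Z\cdot Z=0$ and $\int(z\cdot\nabla b)\cdot Z=-\int(z\cdot\nabla Z)\cdot b$. This gives
\begin{equation}
\frac d{dt}\|Z\|_2^2+2\varepsilon\|Z\|_2^2+m_0\|\nabla Z\|_2^2\le C.
\label{energy}
\end{equation}

Let $\varepsilon>0$. By \eqref{energy}, the period map of each Galerkin system preserves the ball $\|Z\|_2^2\le C/2\varepsilon$, and thus has a fixed point. The usual passage to the limit yields a periodic weak solution of \eqref{Z}, which is smooth by (R). We have obtained a periodic solution $W=W^\varepsilon$ of \eqref{damped} with the prescribed boundary values. It belongs to $L^\infty(\T;L^2)$ together with all its derivatives, and
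\begin{equation}
\int_0^l\|\nabla W(t)\|_2^2\,dt\le C.
\label{dir}
\end{equation}
By the boundary condition and the Poincar\'e inequality, $W$ is also bounded in $L^2(\T;H^1)$ over each bounded part of the fluid region, uniformly in $\varepsilon$.

\begin{proposition}
The solutions $W^\varepsilon$ are bounded in $L^2(\T;L^{12})$ uniformly in $\varepsilon\in(0,1]$.
\label{apriori}
\end{proposition}

\begin{proof}
We work in the fixed frame. Choose $R$ so that $B_R$ contains the body and the support of $b$ at all times, and define $V$ by \eqref{cut}. Then $\|\nabla V\|_{L^2(\R^2\times\T)}\le C$. It suffices to bound the finite number
\[
m=\|V\|_{L^2(\T;L^{12}(\R^2))}.
\]

Put $a_k=\|W_k\|_{H^1(\Omega)}$, so that $\sum a_k^2\le C$. The tensor $u\otimes u$ is bounded in $L^1(\T;L^2(\Omega))$. Hence the momentum equation gives
\[
\|p_k\|_{L^2(\Omega)}\le C\|\nabla p_k\|_{H^{-1}(\Omega)}\le C(1+|k|a_k).
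\]
Also $\|\psi_k\|_{H^2(\Omega)}\le Ca_k$, and the quadratic terms of \eqref{G} are bounded in $L^1(\Omega\times\T)$. Therefore $\|G_k\|_1\le C(1+|k|a_k)$.

By the H\"older inequality, $\|(v\cdot\nabla V)_k\|_{12/7}\le Cm$. The Fourier transform of this function thus has norm at most $Cm$ in $L^{12/5}$. Altogether,
\begin{equation}
\|\widehat H_k\|_{L^2(B_1)}\le C(1+m+|k|a_k).
\label{H}
\end{equation}

Let $0<\delta\le1/2$. For each low mode, \eqref{res}, \eqref{H} and Lemma \ref{low} give
\[
\|S_\delta V_k\|_{12}\le C\delta^{1/24}(1+m).
\]
For high modes, \eqref{res} and \eqref{H} give $\|S_\delta V_k\|_2\le C\{(1+m)/|k|+a_k\}$. We sum the squares and apply the Bernstein inequality to find
\[
\|S_\delta V^\sharp\|_{L^2(\T;L^{12})}\le C\delta^{5/6}(1+m).
\]
Finally, $(1-S_\delta)V$ has norm at most $C/\delta$ in $L^2(\T;H^1)$, and hence in $L^2(\T;L^{12})$. Consequently
\[
m\le C\delta^{-1}+C\delta^{1/24}(1+m),
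\]
with $C$ independent of $\delta$. We conclude by fixing $\delta$ so small that $C\delta^{1/24}\le1/2$.
\end{proof}

\noindent{\bf 3.3. Removal of the damping}
\medskip

The energy of $W^\varepsilon$ need not remain bounded as $\varepsilon\to0$. To apply (R) uniformly we first subtract the low frequencies.

By \eqref{dir} and Proposition \ref{apriori} there is a time $t_0$, depending on $\varepsilon$, at which $\|\nabla W\|_2+\|W\|_{12}\le C$. The field $V(t_0)$ obeys the same bound. Let $\mathbb P$ act as the Helmholtz projection of $\R^2$ on the velocity and as the identity on the third component. Set
\[
U(t)=\exp\big(-(t-t_0)(\varepsilon+N\mathbb P\J)\big)S_1V(t_0),\qquad t_0\le t\le t_0+2l.
\]
The operator $\mathbb P\J$ is bounded on $L^2$ and $L^{12}$ and commutes with derivatives. Hence $U$ and all its space-time derivatives are bounded in $L^{12}\cap L^\infty$, while $\nabla U$ and all its derivatives are bounded in $L^2$. These bounds do not depend on $\varepsilon$. The velocity part $U_u$ is solenoidal, and
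\[
(\partial_t+\varepsilon+N\J)U=(\nabla q,0)
\]
for a function $q$, which we normalize to have mean zero over $\Omega$.

Let $\widetilde U$ be obtained from $U$ by the cut-off rule \eqref{cut}, and use $b+\widetilde U$ as a new lift. After subtraction of $(\nabla(\chi q),0)$, its residual in \eqref{damped} equals $-\Lambda\Delta U+U_u\cdot\nabla U$ outside $B_{R+3}$. Thus the residual and all its derivatives are uniformly bounded in $L^2$. At time $t_0$ the field $Z=W-b-\widetilde U$ equals $(1-S_1)V(t_0)$ outside $B_{R+3}$, so that $\|Z(t_0)\|_2\le C$. For each $\varepsilon>0$ the field $Z$ has finite energy on the whole interval. We may therefore apply (R), in the frame of the body, on $[t_0,t_0+2l]$. By periodicity, $W^\varepsilon$ and all its derivatives are bounded in $L^\infty(\T;L^{12}\cap L^\infty)$, uniformly in $\varepsilon$.

Along a sequence $\varepsilon\to0$, the fields $W^\varepsilon$ and $\nabla p^\varepsilon$ converge with all derivatives, locally uniformly up to the boundary. The limit is a periodic solution of \eqref{B} with the prescribed boundary values, and it satisfies \eqref{dir}. It is Lipschitz continuous in $(x,t)$ and belongs to $L^{12}$ over one period. Hence it tends to zero as $|x|\to\infty$, uniformly in $t$. Theorem \ref{main1} is proved.
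\hfill$\Box$

\section{Proof of Theorem \ref{main2}}

From now on $\varepsilon=0$ and $N\notin\omega\mathbb Z$.
\medskip

\noindent{\bf 4.1. The fundamental solution}
\medskip

By \eqref{res} each $M_k$ is locally integrable. Let $K_k=\mathcal F^{-1}M_k$. Put
\[
K_k^0=\sum_\pm\Phi_k^\pm\,h_k^\pm\otimes\overline{h_k^\pm}
\]
for low modes and $K_k^0=0$ for high modes. We need bounds for
\[
\Gamma_0=\sup_k|K_k|,\qquad\Gamma_1=\sup_k|\nabla K_k|,\qquad\Gamma_2=\sup_k|K_k-K_k^0|.
\]

\begin{proposition}
The following statements hold.
\begin{enumerate}
\item $\Gamma_0\in L^{2,\infty}(\R^2)$.
\item $\Gamma_1(x)\le C|x|^{-1}$, and $\Gamma_1\in L^q(\R^2)$ for $4/3<q<2$.
\item $\Gamma_2(x)\le C|x|^{-1}$ for $|x|\ge1$, and $\Gamma_2\in L^2(\R^2\setminus B_1)$.
\end{enumerate}
\label{kernel}
\end{proposition}

\begin{proof}
\emph{Step 1: regular symbols.}
Call a symbol regular if, for every $j$, its derivatives of order $j$ are bounded by $C_j|\xi|^{-j}(1+|\xi|)^{-2}$. Its dyadic piece at $|\xi|\sim\rho$ has a kernel bounded by $C\rho^2(1+\rho)^{-2}(1+\rho|x|)^{-4}$, and the gradient has one more factor $\rho$. After summation, the kernel $K$ of a regular symbol satisfies
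\begin{equation}
|K(x)|\le\frac{C\log(2+1/|x|)}{(1+|x|)^2},\qquad
|\nabla K(x)|\le\frac C{|x|(1+|x|)^2}.
\label{regular}
\end{equation}
Such kernels obey all the asserted bounds. By \eqref{symbol} and \eqref{res}, the symbols $M_k$ of the high modes are regular, uniformly in $k$. It remains to treat one low mode, and we drop the index $k$.

\emph{Step 2: the symbol near a resonant line.}
The function $d$ vanishes exactly on the lines $\R n^\pm$. These are distinct if $k\ne0$ and coincide if $k=0$. Near such a line write
\[
\xi=\alpha n+\beta\tau,\qquad\lambda=\beta/\alpha,\qquad
\zeta(\xi)=\varphi(\alpha/c_0)\varphi(\lambda/c_0),
\]
with a small constant $c_0>0$. The quantities $\alpha^2$ and $\lambda$ do not change when $(n,\tau)$ is replaced by $(-n,-\tau)$. Sums $\sum\zeta$ below run over the distinct resonant lines. By \eqref{res}, the symbol $(1-\sum\zeta)M$ is regular.

Since $M$ is even, we may compute it for $\alpha>0$. There
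\[
\frac\xi{|\xi|}=\frac{n+\lambda\tau}{\sqrt{1+\lambda^2}},\qquad|\xi|^2=\alpha^2(1+\lambda^2),
\]
so $E$ and $B$ are analytic functions of $(\alpha^2,\lambda)$ near $(0,0)$. Put $w=\alpha^2+|\lambda|$ and
\[
\ell=\mu\alpha^2+iN\tau_1\lambda.
\]
Then $|\ell|$ is comparable to $w$, because $\tau_1\ne0$.

If $k\ne0$, the relation $Nn_1=-\sigma$ gives
\[
\det B=2i\sigma\ell+O(w^2),\qquad
E(\operatorname{adj}B)E^\top=2i\sigma\,h\otimes\overline h+O(w).
\]
If $k=0$, we have the exact formula
\[
B^{-1}=\sum_\pm\frac{g_\pm\otimes\overline{g_\pm}}{\mu|\xi|^2\pm iN\xi_1/|\xi|},\qquad
g_\pm=\frac1{\sqrt2}(\gamma,\mp i/\gamma).
\]
The leading part of its first term, multiplied by $E$ and $E^\top$, is $h\otimes\overline h/\ell$. The second term gives the same expression with $(n,\tau)$ replaced by $(-n,-\tau)$.

In both cases let $M^0$ be the sum of $h^\pm\otimes\overline{h^\pm}/\ell^\pm$ over those signs for which $n^\pm$ lies on the line under consideration. Then $M=O(w^{-1})$ and $M-M^0=O(1)$ on the support of $\zeta$. These functions are sums of quotients of analytic functions of $(\alpha^2,\lambda)$, whose denominators are comparable to $w$ or $w^2$. Each derivative in $\alpha^2$ or $\lambda$ therefore costs at most a factor $Cw^{-1}$. It follows that
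\begin{equation}
|(\alpha\partial_\alpha)^i\partial_\lambda^j\,\mathfrak m|\le C_{ij}\,|\alpha|^a\,w^{-b-j}\qquad(i,j\ge0)
\label{ab}
\end{equation}
in each of the following three cases:
\[
\begin{array}{ll}
\mathfrak m=\zeta M,&(a,b)=(0,1);\\
\mathfrak m=\zeta\,\xi\otimes M,&(a,b)=(1,1);\\
\mathfrak m=\zeta(M-M^0),\quad&(a,b)=(0,0).
\end{array}
\]

\emph{Step 3: summation.}
Decompose $\mathfrak m$ smoothly into pieces on which $|\alpha|\sim\rho$ and $(\alpha^4+\lambda^2)^{1/2}\sim\delta$. Here $\rho$ and $\delta$ are dyadic, with $c\rho^2\le\delta\le C$. In the variables $(\alpha,\beta)$ such a piece is supported in a rectangle with sides $C\rho$ and $C\rho\delta$. By \eqref{ab} and $|\lambda|\le C\delta$, its derivatives $\partial_\alpha^i\partial_\beta^j$ in these variables are bounded by $C\rho^a\delta^{-b}\rho^{-i}(\rho\delta)^{-j}$. Its kernel therefore satisfies
\begin{equation}
|K_{\rho,\delta}(x)|\le\frac{C\rho^{2+a}\delta^{1-b}}{(1+\rho|y|+\rho\delta|s|)^3},\qquad
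\|K_{\rho,\delta}\|_q\le C\rho^{2+a}\delta^{1-b}(\rho^2\delta)^{-1/q}
\label{piece}
\end{equation}
for $1\le q<\infty$. When $b=1$, summation over $\delta$ gives
\begin{equation}
\sum_\delta\|K_{\rho,\delta}\|_q\le C\rho^{2+a-4/q}.
\label{sum}
\end{equation}

Let $(a,b)=(0,1)$ and $\eta>0$. By \eqref{sum}, the terms with $\rho\le\sqrt\eta$ have total $L^4$-norm at most $C\sqrt\eta$. The other terms have total $L^1$-norm at most $C/\eta$. Hence the kernel exceeds $2\eta$ on a set of measure at most $C\eta^{-2}$. This proves the first assertion.

Let $(a,b)=(1,1)$. Then \eqref{sum} is summable in $\rho$ when $q>4/3$. Furthermore, $\rho|y|+\rho\delta|s|\ge c\rho\delta|x|$, so \eqref{piece} yields
\[
\sum_{\rho,\delta}|K_{\rho,\delta}(x)|
\le C\sum_\rho\rho^3\min\big\{(\rho^3|x|)^{-1/2},(\rho^3|x|)^{-3}\big\}\le\frac C{|x|}.
\]
This proves the second assertion.

Let $(a,b)=(0,0)$. Then $\sum\|K_{\rho,\delta}\|_2\le C\sum\rho\,\delta^{1/2}<\infty$, and
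\[
\sum_{\rho,\delta}|K_{\rho,\delta}(x)|\le C\sum_\rho\rho\sum_\delta\frac{\rho\delta}{(1+\rho\delta|x|)^3}\le\frac C{|x|}.
\]

\emph{Step 4: the model symbol.}
On the whole plane we have $1/\ell=\alpha/(\mu\alpha^3+iN\tau_1\beta)$. Its inverse Fourier transform in $\beta$ is
\[
\frac{|\alpha|}{N|\tau_1|}\exp\Big(-\frac{\mu|\alpha|^3|s|}{N|\tau_1|}\Big)
\quad\mbox{if }\alpha\tau_1s>0,
\]
and is zero otherwise. Transforming in $\alpha$, we obtain $\mathcal F^{-1}(1/\ell)=\Phi$ away from the origin. Thus, for $x\neq0$, the difference $K-K^0$ is the kernel of
\[
\Big(1-\sum\zeta\Big)M+\sum\zeta(M-M^0)-\sum(1-\zeta)M^0.
\]
Only the last term has not been estimated. Its part $\varphi(|\xi|)(1-\zeta)M^0$ is regular. The remaining part is $(1-\varphi(|\xi|))M^0$. Now $M^0$ is smooth away from the origin and homogeneous of degree $-2$ under $(\alpha,\beta)\mapsto(t\alpha,t^3\beta)$. These dilations multiply area by $t^4$. Hence the third derivatives of $(1-\varphi(|\xi|))M^0$ are integrable, and its kernel is $O(|x|^{-3})$. The third assertion follows.
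\end{proof}

The space $H^1(\T)$ is an algebra and is embedded in $C(\T)$. We write
\[
|f(x)|_*=\|f(x,\cdot)\|_{H^1(\T)},\qquad\LL^q=L^q(\R^2;H^1(\T)),
\]
and define $TH=\sum_k(K_k*H_k)e^{ik\omega t}$. The Parseval and Minkowski inequalities give
\begin{equation}
|TH|_*\le\Gamma_0*|H|_*,\qquad|T\dv F|_*\le C\,\Gamma_1*|F|_*.
\label{major}
\end{equation}
By Proposition \ref{kernel} and the weak Young inequality,
\begin{equation}
T:\LL^q\to\LL^r\mbox{ is bounded if }\ \frac1q=\frac1r+\frac12,\quad2<r<\infty.
\label{T}
\end{equation}
For $H\in\LL^q$ with $1<q<2$ we have $\widehat{(TH)_k}=M_k\widehat H_k$ away from the origin. The second inequality in \eqref{major} holds whenever $F,\nabla F\in\LL^q$ for such $q$. Both facts follow by density.
\medskip

\noindent{\bf 4.2. Summability of the solution}
\medskip

Let $W$ be as in Theorem \ref{main2}, and define $V$ and $G$ by \eqref{cut} and \eqref{G}. Then $V$ is smooth and bounded, tends to zero at infinity, and satisfies $\nabla V\in L^2(\R^2\times\T)$.

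\begin{proposition}
We have $\nabla V\in\LL^2$ and $V\in\LL^r$ for every $r\in(2,\infty]$. Moreover, $|V(x)|_*\to0$ as $|x|\to\infty$, and
\begin{equation}
V=TG-T(v\cdot\nabla V).
\label{int}
\end{equation}
\label{summable}
\end{proposition}

\begin{proof}
We first show that $\nabla V\in L^2(\T;H^m)$ for every $m$. Suppose that this holds for some $m\ge0$. We have $v\cdot\nabla V=\dv(v\otimes V)$, and the Gagliardo--Nirenberg inequality gives
\[
\|\nabla^j(v\otimes V)\|_2\le C\|V\|_\infty\|\nabla^jV\|_2\qquad(1\le j\le m+1).
\]
Thus $H=G-v\cdot\nabla V\in L^2(\T;H^m)$. Since $|\xi|^2|\widehat V_k|\le C|\widehat H_k|$ by \eqref{res}, the claim holds for $m+1$.

For high modes, \eqref{res} also gives $|k||\widehat V_k|\le C|\widehat H_k|$ away from the origin. There is no contribution supported at the origin, because $V_k$ vanishes at infinity. Hence $V^\sharp\in H^1(\T;H^m)$ for every $m$. Each low mode satisfies $\nabla V_k\in H^m$, and belongs to $L^{12}$ by \eqref{res} and Lemma \ref{low}. By the Sobolev embedding we conclude that
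\[
V\in\LL^{12}\cap\LL^\infty,\qquad\nabla V\in\LL^2\cap\LL^\infty,\qquad\lim_{|x|\to\infty}|V(x)|_*=0.
\]
In particular $H\in\LL^{12/7}$, and so $TH\in\LL^{12}$ by \eqref{T}. Every mode of $V-TH$ is a polynomial in $L^{12}$, hence zero. This is \eqref{int}.

Fix $r\in(2,12)$. Write $\nabla V=Q+Q'$, where $Q=\nabla V$ outside $B_\rho$ and $Q=0$ inside. Then $V$ solves the linear equation
\begin{equation}
Z+T(z\cdot Q)=T(G-v\cdot Q')
\label{pert}
\end{equation}
for the unknown $Z=(z,\vartheta)$. By \eqref{T} and the H\"older inequality, the operator $Z\mapsto T(z\cdot Q)$ has norm at most $C_r\|Q\|_{\LL^2}$ on both $\LL^r$ and $\LL^{12}$. Choose $\rho$ so large that this bound is less than $1/2$. The function $G-v\cdot Q'$ lies in $\LL^\infty$ and has compact support, so the right-hand side of \eqref{pert} lies in $\LL^r\cap\LL^{12}$. The Neumann series gives a solution of \eqref{pert} in this intersection. The solution is unique in $\LL^{12}$, so it is $V$. Therefore $V\in\LL^r$.
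\end{proof}

\noindent{\bf 4.3. Pointwise expansion}
\medskip

\noindent{\it Proof of Theorem \ref{main2}.}
Let $x'$ belong to the support of $G$ and let $|x|$ be large. Then
\[
|K_k(x-x')-K_k^0(x)|\le\Gamma_2(x)+C\int_0^1\Gamma_1(x-tx')\,dt.
\]
By Proposition \ref{kernel}, both $\Gamma_1$ and $\Gamma_2$ are $O(|x|^{-1})$ and square integrable outside $B_1$. For $\Gamma_1$ the latter holds because it is bounded there and lies in $L^{3/2}$. Hence
\begin{equation}
TG=\sum_{|k|\omega<N}\sum_\pm A_k^\pm\Phi_k^\pm h_k^\pm e^{ik\omega t}+\mathcal R_0,\qquad
A_k^\pm:=\overline{h_k^\pm}\cdot\int_{\R^2}G_k\,dx,
\label{TG}
\end{equation}
where $|\mathcal R_0|_*$ is $O(|x|^{-1})$ and square integrable near infinity. In particular, \eqref{beam-est} shows that $|TG|_*=O(|x|^{-2/3})$.

By \eqref{major} and Proposition \ref{summable}, the nonlinear part $\mathcal R_1=V-TG$ satisfies
\[
|\mathcal R_1|_*\le C\,\Gamma_1*|V|_*^2.
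\]
Since $\Gamma_1\in L^{3/2}$ and $|V|_*^2\in L^{6/5}$, we have $\mathcal R_1\in\LL^2$.

To estimate $\mathcal R_1$ pointwise, put $m(\rho)=\sup_{|x|\ge\rho}|V(x)|_*$, and let $|x|\ge2\rho\ge2$. Since $V\in\LL^r$ for all $r>2$, for every $\epsilon>0$ we have
\[
\int_{|x'|<\rho}\Gamma_1(x-x')|V(x')|_*^2\,dx'\le\frac C\rho\int_{B_\rho}|V|_*^2\,dx'\le C_\epsilon\rho^{-1+\epsilon}.
\]
Next fix $a\in(1,3/2)$. Choose $q\in(4/3,2)$ so close to $4/3$ that its conjugate exponent satisfies $(2-a)q'>2$. Then
\[
\int_{|x'|\ge\rho}\Gamma_1(x-x')|V(x')|_*^2\,dx'
\le m(\rho)^a\,\|\Gamma_1\|_q\,\big\||V|_*^{2-a}\big\|_{q'}\le C_a\,m(\rho)^a.
\]
We have shown that
\begin{equation}
|\mathcal R_1(x)|_*\le C_\epsilon\rho^{-1+\epsilon}+C_a\,m(\rho)^a\qquad(|x|\ge2\rho).
\label{R1}
\end{equation}
Because $m(\rho)\to0$ and $a>1$, it follows that
\[
m(2\rho)\le C\rho^{-2/3}+\tfrac12m(\rho)
\]
for all large $\rho$. As $2^{2/3}<2$, iteration gives $m(\rho)\le C\rho^{-2/3}$. We insert this into \eqref{R1} with $\rho=|x|/2$ and with $a$ close to $3/2$. The result is $|\mathcal R_1|_*=O(|x|^{-1+\epsilon})$ for every $\epsilon>0$. Since $V=W$ outside $B_{R+3}$, this proves \eqref{expansion} with $\mathcal R=\mathcal R_0+\mathcal R_1$ near infinity.

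It remains to identify the amplitudes. We have $\tau_2=-\sigma/N$ and $e_2=n_2n+\tau_2\tau$, and $\gamma=1$ unless $\sigma=0$. These relations give
\[
\overline h\cdot(i\sigma V_k+N\J V_k)=\frac{iNn_2}{\sqrt2\,\gamma}\,v_k\cdot n
=\frac{iNn_2}{\sqrt2\,\gamma}\dv\big((x\cdot n)v_k\big).
\]
The other terms of
\[
G_k=i\sigma V_k+N\J V_k-\Lambda\Delta V_k+(\nabla P_k,0)+\dv(v\otimes V)_k
\]
are divergences as well. Integrating $\overline h\cdot G_k$ over $B_\rho$ with $\rho>R+3$, we obtain \eqref{amp}. The same computation for $W$ in an annulus shows that the integral in \eqref{amp} does not depend on $\rho>R$. Theorem \ref{main2} is proved.
\hfill$\Box$

\begin{remark}
All the beams in \eqref{expansion} do occur. Choose a real $G\in C_0^\infty(\R^2\times\T)$ such that $\overline{h_k^\pm}\cdot\int G_k\ne0$ for all low modes and both signs. Since $\Gamma_1\in L^{3/2}$, the Young inequality shows that
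\[
V\mapsto TG-\sum_k\big(\nabla K_k*(v\otimes V)_k\big)e^{ik\omega t}
\]
is a contraction on a small ball of $\LL^3\cap\LL^\infty$ when $G$ is small. The fixed point vanishes at infinity and solves the system with source $G$. Its gradient is square integrable, by \eqref{res} and $v\otimes V\in\LL^2$. It is smooth, by the induction in the proof of Proposition \ref{summable} and differentiation of the equation in $t$. Outside a disc it therefore satisfies the assumptions of Theorem \ref{main2}, and the last computation above gives $A_k^\pm=\overline{h_k^\pm}\cdot\int G_k\neq0$. Thus the exponent $2/3$ cannot be improved.
\label{sharp}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} K. I. Babenko, On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, {\it Math. USSR Sb.} {\bf 20} (1973), 1--25.

\bibitem{BL} S. Bheemarasetty and S. G. Llewellyn Smith, On the fundamental solution for viscous internal waves and Brinkman flows. Part 1. Two dimensions, arXiv:2605.15451.

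\bibitem{BDS} R. Bianchini, A.-L. Dalibard and L. Saint-Raymond, Near-critical reflection of internal waves, {\it Anal. PDE} {\bf 14} (2021), 205--249.

\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, {\it Comm. Pure Appl. Math.} {\bf 73} (2020), 421--462.

\bibitem{DWZ} S. Dyatlov, J. Wang and M. Zworski, Mathematics of internal waves in a 2-dimensional aquarium, {\it Anal. PDE} {\bf 18} (2025), 1--92.

\bibitem{E} T. Eiter, On the spatially asymptotic structure of time-periodic solutions to the Navier--Stokes equations, {\it Proc. Amer. Math. Soc.} {\bf 149} (2021), 3439--3451.

\bibitem{ES} T. Eiter and Y. Shibata, Viscous flow past a translating body with oscillating boundary, arXiv:2303.09592.

\bibitem{FS} R. Finn and D. R. Smith, On the stationary solutions of the Navier--Stokes equations in two dimensions, {\it Arch. Rational Mech. Anal.} {\bf 25} (1967), 26--39.

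\bibitem{Gb} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{G13} G. P. Galdi, On time-periodic flow of a viscous liquid past a moving cylinder, {\it Arch. Rational Mech. Anal.} {\bf 210} (2013), 451--498.

\bibitem{G20} G. P. Galdi, Viscous flow past a body translating by time-periodic motion with zero average, {\it Arch. Rational Mech. Anal.} {\bf 237} (2020), 1237--1269.

\bibitem{Go} H. G\"ortler, \"Uber eine Schwingungserscheinung in Fl\"ussigkeiten mit stabiler Dichteschichtung, {\it Z. Angew. Math. Mech.} {\bf 23} (1943), 65--71.

\bibitem{GKR} J. Guillod, M. Korobkov and X. Ren, Existence and uniqueness for plane stationary Navier--Stokes equations with compactly supported force, {\it Comm. Math. Phys.} {\bf 397} (2023), 729--762.

\bibitem{He} J. G. Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, {\it Indiana Univ. Math. J.} {\bf 29} (1980), 639--681.

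\bibitem{H} T. Hishida, Spatial pointwise behavior of time-periodic Navier--Stokes flow induced by oscillation of a moving obstacle, arXiv:2203.14778.

\bibitem{HK} D. G. Hurley and G. Keady, The generation of internal waves by vibrating elliptic cylinders. Part 2. Approximate viscous solution, {\it J. Fluid Mech.} {\bf 351} (1997), 119--138.

\bibitem{JW} M. J\'ez\'equel and J. Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391.

\bibitem{KR} M. Korobkov and X. Ren, Leray's plane stationary solutions at small Reynolds numbers, {\it J. Math. Pures Appl.} {\bf 158} (2022), 71--89.

\bibitem{La} O. A. Ladyzhenskaya, {\it The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, {\it J. Math. Pures Appl.} {\bf 12} (1933), 1--82.

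\bibitem{Li} E. J. List, Laminar momentum jets in a stratified fluid, {\it J. Fluid Mech.} {\bf 45} (1971), 561--574.

\bibitem{MR} D. E. Mowbray and B. S. H. Rarity, A theoretical and experimental investigation of the phase configuration of internal waves of small amplitude in a density stratified liquid, {\it J. Fluid Mech.} {\bf 28} (1967), 1--16.

\bibitem{TA} A. Tabaei and T. R. Akylas, Nonlinear internal gravity wave beams, {\it J. Fluid Mech.} {\bf 482} (2003), 141--161.

\bibitem{TS} N. H. Thomas and T. N. Stevenson, A similarity solution for viscous internal waves, {\it J. Fluid Mech.} {\bf 54} (1972), 495--506.

\bibitem{V} B. Voisin, Limit states of internal wave beams, {\it J. Fluid Mech.} {\bf 496} (2003), 243--293.

\bibitem{Z} G. Zhang, An energy criterion for far-field matching of Leray's steady plane flows, arXiv:2612.42065.

\end{thebibliography}

\end{document}
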